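# Listing Cliques in Sparse Graphs with Worst-Case Optimal Work and Polylogarithmic Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic parallel algorithm that lists the $k$-cliques of a graph with $n$ vertices, $m$ edges, degeneracy $s$ and community degeneracy $\sigma$ in depth $O(\log^2 n+\log^3 k)$. Except for a constant number of the largest possible values of $k$, its work is
$$O\left(ms+\min\left\{km\binom{\sigma}{k-2},\ m\binom{s-1}{k-2}\right\}\right).$$
This is the usual cost of listing the triangles plus the worst-case size of the output. For the remaining values of $k$, a Monte Carlo algorithm of polylogarithmic depth attains the same bound up to a polylogarithmic factor. These results remove the work/depth tradeoff of Gianinazzi, Besta, Schaffner and Hoefler. They improve the exponential term in the best work bound of those authors by a factor of up to $k^{\Omega(k)}$, and they remove the linear dependence of the depth on $k$.

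## 1 Introduction

Clique listing is a basic step in the analysis of networks. It is intractable in general, but it becomes fixed-parameter tractable when the graph has small degeneracy or small community degeneracy. Many graphs met in practice are sparse in this sense.

The known parallel bounds for such graphs have three weaknesses when the clique size $k$ grows. The work exceeds the largest possible output by a factor exponential in $k$. The best work bounds rely on a greedy order that is computed sequentially. Finally, the depth is at least linear in $k$, because cliques grow by one or two vertices at a time. We address all three.

### 1.1 Preliminaries

The input graph $G$ has $n$ vertices, $m$ edges and no isolated vertices. A vertex *misses* another vertex if the two are not adjacent. We write $F[W]$ for an induced subgraph of a graph $F$, and $\Gamma(A)$ for the set of common neighbors of $A$. Edges and cliques are treated as vertex sets.

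**Sparse Graphs.** The *degeneracy* $s$ is the largest minimum degree of a subgraph. The *community degeneracy* $\sigma$ is the largest $d$ such that some subgraph with at least one edge has every edge in at least $d$ of its triangles [2]. We have $\sigma<s$ and $m\ge\binom{\sigma+2}{2}$.

Put $\kappa(F)=\sigma(F)+2$ if $F$ has an edge, and $\kappa(F)=\min\{1,|V(F)|\}$ otherwise. Passing to a subgraph does not increase $\kappa$.

Given a total order on the edges, the *bag* $D_e$ of $e=uv$ consists of $u$, $v$, and all $z$ such that $uz$ and $vz$ are edges later than $e$. Every clique with an edge lies in the bag of its first edge. The *width* of the order is the largest size of a bag. If $F$ has an edge, every order has width at least $\kappa(F)$. Repeatedly removing an edge that lies in the fewest triangles gives an *optimal order*, of width exactly $\kappa(F)$. We use optimal orders only in proofs.

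**$k$-Cliques.** Throughout, $k\ge3$ and
$$\Phi=\min\left\{km\binom{\sigma}{k-2},\ m\binom{s-1}{k-2}\right\}\ \ge\ m\binom{\sigma}{k-2}.$$

**Observation 1.** *For $j\ge2$, the number of $j$-cliques is at most*
$$M_j=\min\left\{m\binom{\sigma}{j-2},\ \frac ms\binom{s}{j-1}\right\}.$$
*The output therefore has size at most $kM_k\le2\Phi$. Each of the two terms of $\Phi$ is attained up to a constant factor.*

*Proof.* For the first bound, charge each clique to its first edge in an optimal order. For the second, orient $G$ acyclically with out-degrees $d_v\le s$ and sum $\binom{d_v}{j-1}\le\frac{d_v}{s}\binom{s}{j-1}$ over all $v$.

For $a\ge\sigma$, the join of $K_\sigma$ and $K_{a,a}$ has community degeneracy $\sigma$, as one sees by removing the edges of $K_{a,a}$ first. It has at most $4a^2$ edges and at least $a^2\binom{\sigma}{k-2}$ $k$-cliques. For $a\ge s$, the join of $K_s$ and $a$ independent vertices has degeneracy $s$, at most $2as$ edges, and at least $a\binom{s}{k-1}$ $k$-cliques. ∎

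**Model of Computation.** As in [9], we measure work and depth with concurrent reads and exclusive writes, and a parallel loop adds constant depth. A word can hold a loop index or an address. A clique is *listed* when some thread writes down its $k$ vertices. We neither pack the output into one array nor optimize space. In particular, a lazily initialized $n\times n$ table gives constant-time access to edges. The notation $\tilde O$ hides factors $\log^{O(1)}n$.

We use three known deterministic subroutines.

- The triangles on every edge can be listed in $O(ms)$ work and $O(\log n)$ depth, by scanning the neighbors of its endpoint of smaller degree [4].
- A maximal independent set or a maximal matching in an $N$-vertex graph takes $N^{O(1)}$ work and $O(\log^2N)$ depth [13].
- A maximal matching can also be found in near-linear work and polylogarithmic depth [10].

### 1.2 Related Work

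The backtracking algorithm of Chiba and Nishizeki [4] was refined and parallelized by Danisch et al. [7] and by Shi et al. [15]. The closest work to ours is that of Gianinazzi et al. [9]. Their main theorem takes a vertex order in which every out-degree is at most $\tilde s$ and every edge has at most $\gamma$ common neighbors between its endpoints. It gives
$$O\left(m(\tilde s+\gamma^2)+km\left(\tfrac{\gamma+4-k}{2}\right)^{k-2}\right)\text{ work and }O(\log^2n+k\log\gamma)\text{ depth.}\tag{1}$$
They derive several work/depth tradeoffs in terms of $s$ and $\sigma$, and ask whether a low-depth algorithm can come closer to their best work. One obstacle is that approximating the degeneracy within a constant factor below $2$ is P-complete [1].

Among sequential results, Wang et al. [17] obtain time $O(ms+km(\sigma/2)^{k-2})$, and Manoussakis [14] states a binomial time bound in terms of $n$ and $s$. Wood [18] studies the extremal number of cliques in degenerate graphs. Walteros and Buchanan [16] decide the existence of a $k$-clique in time $1.28^{s+1-k}n^{O(1)}$. For constant $k$, Dalirrooyfard et al. [6] give output-sensitive bounds, which are incomparable with ours.

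Several of our tools have earlier sources. Branching on vertices with many non-neighbors is in the spirit of Buss's rule [3] and of the container method of Kleitman and Winston [12]. Enumerating over a maximal matching is a standard vertex cover technique. Our *boxes* represent cliques in the same way as the leaves of Jain and Seshadhri's clique tree [11]. Lemmas 8 and 12 use the sampling arguments of Clarkson and Shor [5] and of Gärtner and Welzl [8]. Lemma 9 is the approximate edge order of [9] with a different threshold.

### 1.3 Our Contributions

| | Work | Depth |
|---|---|---|
| Danisch et al. [7] | $km(s/2)^{k-2}$ | $n$ |
| Shi et al. [15], randomized | $m((1+\varepsilon)s)^{k-2}$ | $k\log n+\log^2n$ |
| Manoussakis [14] | $kn\binom{s}{k-1}$ | sequential |
| Wang et al. [17] | $ms+km(\sigma/2)^{k-2}$ | sequential |
| [9], best work | $ms+km\left(\frac{\sigma+4-k}{2}\right)^{k-2}$ | $n+k\log n$ |
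| [9], best depth | $ms+km\left(\frac{(3+\varepsilon)\sigma+4-k}{2}\right)^{k-2}$ | $k\log n+\log^2n$ |
| **Theorem 1**, $k\le s-c$ | $m\binom{s-1}{k-2}$ | $\log^2n+\log^3k$ |
| **Theorem 1**, $k\le\sigma-c$ | $ms+\Phi$ | $\log^2n+\log^3k$ |
| **Theorem 2**, all $k$, Monte Carlo | $ms+\Phi+m\sigma\log^{O(1)}n$ | $\log^{O(1)}n$ |

*Table 1: Asymptotic bounds for listing all $k$-cliques. The first two rows are as tabulated in [9]. The constant $c$ is absolute but large, and we have not optimized it.*

To compare with (1), note that $s\le\tilde s$ and $\sigma\le\gamma$. The second inequality holds because, in any subgraph, an edge whose endpoints are farthest apart has all its common neighbors between them. With $\ell=k-2$ and $g=\gamma-\ell$, we replace $(1+g/2)^{\ell}$ by at most
$$\binom{\gamma}{\ell}=\prod_{i=1}^{\ell}\left(1+\frac gi\right).$$
As $k$ grows, this gains a factor $2^{\Omega(k)}$ whenever $g\ge1$, and a factor $k^{\Omega(k)}$ when $k\le\gamma/2$.

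The extra term $m\sigma^c$ in Theorem 1 below occurs only when $\sigma<k+c$, and then it is $O(1.5^km)$. So for $4\le k\le\gamma+1$ our deterministic algorithm is never worse than (1), and it needs no vertex order. It also meets the best work bounds of [9] for $k\le s$ and for $k\le\sigma+1$, respectively. This answers their question in those ranges.

## 2 Container-Based Clique Listing

Observation 1 bounds the number of cliques regardless of the order in which they are found. For small $k$, we can therefore grow cliques along a crude order and charge the work to the cliques actually visited. The numbers $M_j$ increase geometrically, which leaves room to add many vertices in one step.

For large $k$ this fails, because there may be far more cliques of intermediate size than $k$-cliques. We then work from above and shrink *containers*, which are vertex sets that together contain all the wanted cliques. Shrinking alone would create quasi-polynomially many containers. The main idea is to merge containers that hold nearly the same clique, which keeps their number polynomial.

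**Theorem 1.** *There is an absolute constant $c$ with the following property. Given only $G$ and $k$, Algorithm 1 deterministically lists every $k$-clique exactly once, in depth $O(\log^2n+\log^3k)$. Its work is*
$$O(ms+\Phi)\ \text{ if }k\le\sigma-c,\qquad\text{and}\qquad O(ms+\Phi+m\sigma^c)\ \text{ otherwise.}$$
*For $k\le s-c$, the work is $O\big(m\binom{s-1}{k-2}\big)$, which is worst-case optimal.*

Section 5 treats the largest values of $k$ and proves the following.

**Theorem 2.** *There is a randomized algorithm of depth $\log^{O(1)}n$ that, for every $G$ and $k$, with high probability lists every $k$-clique exactly once in $O(ms+\Phi)+\tilde O(m\sigma)$ work.*

### 2.1 Algorithm Construction

Put $\ell=k-2$.

> **Algorithm 1: listing all $k$-cliques**
> 1. List the triangles. If $k=3$, report them and stop.
> 2. Order the edges by Lemma 9. Let $N+2$ be the width, so that $\sigma\le N\le6\sigma$. If $\ell>N$, stop.
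> 3. For every edge $e$ in parallel, let $F_e$ be the graph on $D_e\setminus e$ formed by the edges later than $e$. Report $e\cup K$ for every $\ell$-clique $K$ of $F_e$. Use Algorithm 2 if $k\le N/18$, and Algorithm 3 otherwise.

Each $k$-clique is reported at its first edge only.

**Small cliques.** Number the vertices of $F_e$ and put $\theta=N/(9k)\ge2$. The initial call is Grow$(e,V(F_e))$.

> **Algorithm 2: Grow$(Q,I)$**
> 1. Let $r=k-|Q|$. If $r=1$, report $Q\cup\{v\}$ for every $v\in I$ and return.
> 2. Let $b=\max\{1,\lfloor r\log\theta/(4\log N)\rfloor\}$.
> 3. Test all $b$-tuples $A$ from $I$ in parallel. If $A$ is increasing and is a clique of $F_e$, call Grow$(Q\cup A,I')$. Here $I'$ consists of the vertices of $I$ that are larger than all of $A$ and adjacent in $F_e$ to all of $A$.

**Large cliques.** Let $F=F_e$ and $\eta=10^{-4}$. A *node* is a pair of vertex sets $Q\subseteq W$ such that no vertex of $Q$ misses a vertex of $W$. It represents the $\ell$-cliques $K$ with $Q\subseteq K\subseteq W$. Its *excess* is $x=|W|-\ell$, and nodes of negative excess are dropped.

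Let $B=\{v_1,\dots,v_q\}$ be the set of vertices of $W$ that miss more than $\eta x$ vertices of $W$. If $q\le\eta x$, the node is a *leaf*. Otherwise its children are
$$\Big(Q\cup\{v_i\},\ \{v_i\}\cup\big((W\cap\Gamma(v_i))\setminus\{v_1,\dots,v_{i-1}\}\big)\Big)\quad(1\le i\le q)$$
and $(Q,W\setminus B)$. The children partition the cliques of their parent, and each has excess below $(1-\eta)x$. Hence the tree has height $O(\log N)$.

We prune this tree with the following lemma, which is proved in Section 3.

**Lemma 3.** *Let $F$ have at most $N$ vertices, where $N\ge2$, and let $\kappa(F)\le\ell+g$ with $g\ge0$. Without knowing $g$, one can compute a family $\mathcal U$ of at most $N^4$ sets, each of size at most $\ell+O(g+1)$, such that every $\ell$-clique lies in one of them. This takes $N^{O(1)}$ work and $O(\log^3N)$ depth.*

A *box* is a pair $(A,A')$ of disjoint sets whose union is a clique. It represents all sets of the wanted size between $A$ and $A\cup A'$. We compute $\mathcal U$, call Branch$(\emptyset,V(F))$, and expand the resulting boxes.

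> **Algorithm 3: Branch$(Q,W)$**
> 1. Return unless some $U\in\mathcal U$ satisfies $Q\subseteq U$ and $|U\cap W|\ge\ell$.
> 2. If $(Q,W)$ is not a leaf, call Branch on its children in parallel and return.
> 3. Compute a maximal matching $M$ of non-edges in $W$. Return if $|M|>|W|-\ell$.
> 4. In parallel, try every $A\subseteq V(M)$ with $|A|\le\ell$ that has at most one vertex from each pair of $M$. If $A$ is a clique, produce the box $\big(Q\cup A,\ \Gamma(A)\cap(W\setminus(Q\cup V(M)))\big)$.

A node rejected in step 1 represents no clique. The same holds in step 3, since a clique omits a vertex of each pair of $M$. Finally, $W\setminus V(M)$ is a clique containing $Q$. So the boxes partition the $\ell$-cliques of $F$.

Expanding a box takes $O(N)=O(k)$ work per clique and $O(\log^2N)$ depth. To obtain the $i$-th $j$-subset of a $b$-set, split the set into halves. Find by binary search how many elements come from the first half, and recurse on both halves in parallel. The work satisfies $w(b)=2w(b/2)+O(\log b)$, so it is $O(b)$. The searches use the partial sums of Vandermonde's identity, capped at the largest word. These are tabulated once, in $O(N^3)=O(ms)$ work and $O(\log^2N)$ depth.

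### 2.2 Work/Depth Analysis

**Lemma 4.** *If $k\le N/18$, all calls of Algorithm 2 together take $O(\Phi)$ work and $O(\log^2N+\log^3k)$ depth.*

*Proof.* We have $k\le\sigma/3$. For $3\le j\le k$, both terms in the definition of $M_j$ exceed the corresponding terms of $M_{j-1}$ by a factor of at least $(\sigma-k)/k\ge\theta$. Distinct calls have distinct cliques $Q$. So there are at most $M_{k-r}\le M_k\theta^{-r}$ calls with a given $r\ge1$.

Charge the $O(N)$ cost of forming the arguments of a call to that call. When $b=1$, every tuple leads to a call, so there is no other cost. When $b\ge2$, the tests cost $O(N^{b+2})=O(N^{2b})=O(\theta^{r/2})$. Including the output, the work is of order
$$kM_k+\sum_{r\ge1}M_k\theta^{-r}\big(N+\theta^{r/2}\big)=O\big((k+N/\theta)M_k\big)=O(\Phi).$$

Each call has depth $O(\log N)$. Since $b\ge r\log\theta/(8\log N)$, the recursion has $O(\log k\log N/\log\theta)$ levels. If $k\le\sqrt N$, then $\log\theta=\Omega(\log N)$. Otherwise $\log N=O(\log k)$. Both cases give the stated depth. ∎

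For Algorithm 3, put $g=\max\{0,\sigma-\ell\}$. The edge $e$ is completely joined to $F_e$, so Lemma 7 with $r=0$ gives $\kappa(F_e)\le\sigma\le\ell+g$.

**Lemma 5.** *If $\kappa(F)\le\ell+g$, every leaf has excess at most $(1+4\eta)g$.*

*Proof.* At a leaf, $W'=W\setminus B$ has at least $\ell+(1-\eta)x$ vertices, each of which misses at most $\eta x$ others. If $F[W']$ has an edge, all its edges lie in at least $|W'|-2-2\eta x$ triangles. If it has none, then $|W'|\le1+\eta x$. In both cases
$$\ell+g\ge\kappa(F)\ge|W'|-2\eta x\ge\ell+(1-3\eta)x.\qquad∎$$

**Lemma 6.** *For every $z\in(0,1]$, the boxes of $F_e$ are computed in depth $O(\log^3N)$ and work*
$$N^{O(1)}\,2^{\eta g}\,\min\left\{3^{(1+4\eta)g},\ z^{-\ell}(1+2z)^{(\ell+(1+4\eta)g)/2}\right\}.$$

*Proof.* Fix $U\in\mathcal U$ and let $y=|U|-\ell=O(g+1)$. We count the nodes $(Q,W)$ on level $i$ that satisfy $Q\subseteq U$ and $|U\cap W|\ge\ell$.

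Label each step on the path from the root to such a node. The step to the child of $v_j$ gets the label $|U\cap\{v_1,\dots,v_{j-1}\}|$, and the step to the last child gets $|U\cap B|$. Only children with $v_j\in U$ and the last child can occur, and these have different labels. So the labels determine the node.

The labels count disjoint subsets of $U\setminus W$, so their sum is at most $y$. For any constant $\beta>0$, the number of nodes is thus at most
$$\binom{y+i}{i}\le(1+\beta)^y(1+1/\beta)^i.$$
Take $\beta$ small, and recall that $i=O(\log N)$ and $|\mathcal U|\le N^4$. Then $N^{O(1)}2^{\eta g}$ nodes pass step 1. Each has at most $N+1$ children.

At a leaf of excess $x$, step 4 is reached only if $\mu=|M|\le\min\{x,(\ell+x)/2\}$. It tries
$$\sum_{j\le\ell}\binom{\mu}{j}2^j\le\min\{3^\mu,\ z^{-\ell}(1+2z)^\mu\}$$
sets, each generated from its index as in Section 2.1. Lemma 5 now gives the work bound. The depth is dominated by Lemma 3. ∎

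In particular, for an absolute constant $c_0\ge2$, the boxes cost
$$O(\sigma^{c_0}\,3.01^g)\tag{2}$$
work per edge.

*Proof of Theorem 1.* Steps 1 and 2 of Algorithm 1 take $O(ms)$ work and $O(\log^2n)$ depth. Building the graphs $F_e$ takes $O(m\sigma^2)$ work, which is $O(\Phi)$ for $4\le k\le\sigma$. Lemma 4 settles the case $k\le N/18$.

Let $k>N/18$. The depth of step 3 is $O(\log^3k)$, and expanding the boxes costs $O(\Phi)$. Set $c=\lceil\max\{360,4c_0\}\rceil$. If $k>\sigma-c$, then $g=O(1)$ and (2) proves the claim. If $k\le\sigma-c$, then $g\ge c$ and $\sigma\ge360$. We show that the boxes then cost $O\big(\binom{\sigma}{\ell}\big)$ per edge.

- If $g\le\sqrt\sigma$, then $\binom\sigma\ell=\binom\sigma g\ge\sigma^{g/2}\ge\sigma^{c_0}3.01^g$.
- If $\sqrt\sigma<g\le\ell$, then $\binom\sigma g\ge4^g/(2g+1)$, which dominates (2).
- If $g>\ell$, take $z=\ell/g$. The term $\binom\sigma\ell z^\ell$ is the largest in the expansion of $(1+z)^\sigma$, so $z^{-\ell}\le(\sigma+1)\binom\sigma\ell(1+z)^{-\sigma}$. Also $\ell>\sigma/18-2\ge\sigma/20$, and hence
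$$\frac{1+2z}{(1+z)^2}=1-\frac{\ell^2}{\sigma^2}\le e^{-1/400}.$$
Lemma 6 bounds the cost by $\sigma^{O(1)}18^{\eta\sigma}e^{-\sigma/800}\binom\sigma\ell=O\big(\binom\sigma\ell\big)$.

Finally, let $k\le s-c$. Then $\binom{s-1}{k-2}$ is at least $s-1$ and at least $\binom{k-2+c}{c}=\Omega(k^c)$. So $m\binom{s-1}{k-2}$ absorbs $ms$, and it absorbs $m\sigma^c$ when $\sigma<k+c$. Optimality follows from Observation 1. ∎

## 3 Combinatorics

This section proves Lemma 3. The main step is to show that the vertices almost completely joined to a very large clique span a sparse graph.

### 3.1 Bounds Near a Large Clique

We start with an easier statement, in which missing edges are bounded on both sides.

**Lemma 7.** *Let $\Lambda$ be a clique of $F$ and let $Z$ be a vertex set disjoint from it. Suppose that each vertex of $Z$ misses at most $r$ vertices of $\Lambda$, and each vertex of $\Lambda$ misses at most $r$ vertices of $Z$. Then $\kappa(F[Z])+|\Lambda|\le\kappa(F)+2r$.*

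*Proof.* If $F[Z]$ has no edge, the claim holds because cliques have at most $\kappa(F)$ vertices. Otherwise let $d=\sigma(F[Z])$. Take a subgraph $J$ of $F[Z]$, without isolated vertices, in which every edge lies in at least $d$ triangles. It has minimum degree at least $d+1$ and at least $d+2$ vertices.

Add $\Lambda$ and all its edges to $V(J)$. In the resulting graph, the number of triangles on an edge is at least

- $d+(|\Lambda|-2r)$ for an edge of $J$,
- $(d+1-r)+(|\Lambda|-1-r)$ for an edge between $J$ and $\Lambda$, and
- $(d+2-2r)+(|\Lambda|-2)$ for an edge of $\Lambda$.

So $\sigma(F)\ge d+|\Lambda|-2r$. ∎

The next lemma needs a bound on one side only. The set $X$ may be arbitrarily large.

**Lemma 8.** *Let $t\ge1$, and let $C$ be a clique of $F$ with $\kappa(F)\le|C|+t$. Let $X$ be a set of vertices outside $C$, each of which misses at most $t$ vertices of $C$. Then $\kappa(F[X])\le800t+2$.*

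*Proof.* Let $J\subseteq F[X]$ be a nonempty graph without isolated vertices in which every edge lies in at least $d\ge1$ triangles. Let it have $n_J$ vertices, $m_J$ edges and $T_J$ triangles. We must show that $d\le800t$.

Fix an optimal order of $F$. Form $S\subseteq C$ by taking each vertex independently with probability $p=1/(12t)$. For a triangle $\Delta$ of $J$, consider the clique $K=\Delta\cup(C\cap\Gamma(\Delta))$. Let $h$ be the first edge of $\Delta\cup(K\cap S)$.

If $v\in K\setminus D_h$, then $v\notin\Delta\cup S$, and adding $v$ to $S$ would make $v$ an endpoint of the first edge. Hence $\Pr[v\notin D_h]\le\Pr[v\in h]/p$ for every $v\in K$. Summing over $v$ gives $\mathbb E|K\setminus D_h|\le2/p=24t$.

Call $\Delta$ *good* if $S\subseteq K$ and $|K\setminus D_h|\le96t$. The first condition fails with probability at most $3tp=1/4$. By Markov's inequality, so does the second. Fix $S$ so that at least half of the triangles are good.

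For a good triangle, $D_h$ contains at least $|C|-99t$ vertices of $C$. It therefore contains at most $a=100t$ vertices of $X$, and these include $\Delta$. Since $S\subseteq K$, there are three possibilities for $h$. It is an edge of $J$, or the first edge from some vertex of $J$ to $S$, or the first edge inside $S$. In these cases $h$ fixes two, one or no vertices of $\Delta$, respectively. Thus
$$T_J/2\le am_J+a^2n_J+a^3.$$
Now use $T_J\ge dm_J/3$, $n_J\le2m_J/d$ and $m_J\ge d^2/2$. For $y=d/a$ they give $y/6\le1+2/y+2/y^2$, so $y<8$. ∎

### 3.2 Merging Containers

*Proof of Lemma 3.* We maintain at most $N^4$ sets of size at most $\ell+x$ such that every $\ell$-clique lies in one of them. We begin with $x=N$ and the single set $V(F)$. Let $a$ be a large constant. While $t=x/a\ge1$, we attempt to halve $x$ as follows.

1. **Shrink.** For each current set $W$, expand the tree of Section 2.1 from $(\emptyset,W)$ until the excess is at most $t$. This takes $O(1)$ levels. The attempt fails if it meets a leaf of excess above $t$.
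2. **Extract cliques.** For each resulting set $W'$, find a maximal matching of non-edges. Drop $W'$ if the matching has more than $|W'|-\ell$ pairs. Otherwise the unmatched vertices form a clique with between $\ell-t$ and $\ell+t$ vertices.
3. **Merge.** Among these cliques, select a maximal family whose pairwise symmetric differences exceed $3t$. This is a maximal independent set computation.
4. **Rebuild.** For each selected $C$, let $X_C$ consist of the vertices outside $C$ that miss at most $4t$ vertices of $C$. Order $F[X_C]$ by Lemma 9. The new sets are $C$, all $C\cup\{v\}$ with $v\in X_C$, and all $C\cup D_e$ with $e$ an edge of $F[X_C]$.

The attempt also fails if there are more than $N^4$ new sets, or if one of them has more than $\ell+x/2$ vertices. After a failure, or once $t<1$, we return the current family. There are $O(\log N)$ attempts, each with $N^{O(1)}$ work and $O(\log^2N)$ depth.

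Every $\ell$-clique $K$ lies in a new set. Indeed, $K$ lies in some $W'$ that is not dropped, and the clique extracted from $W'$ has at most $t$ vertices outside $K$. So some selected $C$ has $|C\setminus K|\le4t$. Then $K\setminus C$ is a clique in $X_C$, and step 4 covers $K$.

It remains to show that an attempt succeeds whenever $t\ge2g$. Step 1 succeeds by Lemma 5.

Fix an optimal order of $F$. Two extracted cliques with the same first edge lie in one bag, of size at most $\ell+g$. Their symmetric difference is then at most $2(g+t)\le3t$. Two cliques without edges also differ in at most $3t$ vertices. So at most $\binom N2+1\le N^2$ cliques are selected, and each yields at most $N^2$ new sets.

Lastly, $\kappa(F)\le|C|+4t$, so Lemma 8 gives $\kappa(F[X_C])=O(t)$. Each new set thus has size at most $\ell+O(t)$, with a constant independent of $a$. For large $a$ this is at most $\ell+x/2$.

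The procedure therefore ends with $x<a\max\{1,2g\}$. ∎

## 4 Edge Orders

We use two substitutes for an optimal order. The first has multiplicative error and works in any graph.

**Lemma 9** (cf. [9]). *Given the triangles on each edge of a graph, an order of width at most $6\sigma+2$ and its bags can be computed in $O(m(\sigma+1))$ work and $O(\log^2n)$ depth.*

*Proof.* A subgraph with $m'$ edges has at most $\sigma m'$ triangles, so an average edge lies in at most $3\sigma$ of them. In each round, remove every edge whose triangle count is at most twice the current average. Append these edges to the order and filter the triangle lists of the others.

At least half of the edges are removed in each round. So round $i$ takes $O(m(\sigma+1)2^{-i})$ work and $O(\log n)$ depth. The bags are then read off the original triangle lists. ∎

The second has additive error and is fast when the graph is not much larger than that error. It is needed only in Section 5.

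**Lemma 10.** *Let $F$ have $N$ vertices, and let $d\ge\kappa(F)$ and $r\ge1$ be given. An order of width at most $d+4r$ can be computed in at most $N^2/r^2+2$ rounds, each with $O(N^3)$ work and $O(\log N)$ depth.*

*Proof.* In each round, remove and append all edges that lie in at most $d+4r-2$ remaining triangles. Suppose a round removes a set $B$ of fewer than $r^2$ edges. Let $Z$ be the set of vertices incident to more than $r$ edges of $B$, so that $|Z|<2r$.

Delete $B$ and $Z$. Any surviving edge loses fewer than $4r$ triangles, and so keeps more than $d-2$. Since $\kappa(F)\le d$, no edge survives.

Each vertex outside $Z$ thus had degree below $3r$, so all its edges were in $B$. The remaining edges lie inside $Z$ and are removed in the next round. ∎

## 5 Cliques of Nearly Maximum Size

We now prove Theorem 2. Put $g_0=c+1$. Theorem 1 suffices unless
$$\kappa(G)\le k+g_0.\tag{3}$$
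Under (3), we cannot afford to process every bag. We process only the bags of sampled edges, and raise the sampling rate as the cliques are located more precisely. The algorithm does not know whether (3) holds, so a *run* of the procedure is allowed to abort.

We first perform steps 1 and 2 of Algorithm 1. If these do not stop, then $k=O(\sigma)$ and $k^2=O(m)$. Assume that $n$ is large, and let $L=\lceil\log_2n\rceil$.

### 5.1 Algorithm Construction

An *instance at scale $t$* is a triple $(R,F,C)$ with the following properties.

- $R$ is a clique of $G$, and $F$ is a subgraph of $G[\Gamma(R)]$.
- $C$ is a clique of $F$ with $k-t\le|C|\le k+t$.
- Every vertex of $J=F-C$ misses at most $t$ vertices of $C$ in $F$.

The instance represents the $k$-cliques $R\cup K$ where $K$ is a clique of $F$. A *face* is a clique of $J$ with at most three vertices, possibly empty. We store $C$, the faces, and for each vertex of $J$ the vertices of $C$ that it misses. All lists are sorted. If $J$ has $n_J$ vertices and $m_J$ edges, the *weight* of the instance is
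$$w=t^2+tn_J+m_J=\sum_{\text{faces }\tau,\ |\tau|\le2}t^{2-|\tau|}.$$

The root has $R=C=\emptyset$ and $t=k$. Its graph $F$ is induced by the vertices of degree at least $k-1$ in $G$, so its weight is $O(m)$.

Let $\delta\le1/2$ be a small positive constant, fixed below, and let $\lambda=L^{5/\delta}$. While $t>\lambda^2k^\delta$, we split every instance into children at scale $t'=t/\lambda$. Let $a_1,a_2,a_3,a_4$ be large constants, chosen in this order, and put $r=t'/a_2$. Each split adds at most four vertices to $R$, and there are at most $L$ levels. So $|R|+g_0\le r$ throughout.

**Sampling.** For each level we draw one set $S\subseteq V(G)$, taking each vertex independently with probability $a_3L/r$. An edge is *sampled* if both endpoints are in $S$. For any polynomial family of sets $A$ fixed before $S$ is drawn, Chernoff bounds show that with high probability
$$|A\cap S|=O\big(L(1+|A|/r)\big),\qquad\text{and}\qquad|A\cap S|\le1\ \Longrightarrow\ |A|\le r.\tag{4}$$
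A run will have a polynomial work budget, so it has polynomially many instances. We assume (4) for all the sets to which it is applied below. Expectations count only the outcomes in which it holds.

**Early edges.** Consider a graph with ordered edges and a vertex set $P$. A sampled edge $e$ is *$\nu$-early in $P$* if some set of at most $\nu$ vertices, disjoint from $e$, meets every earlier edge inside $(P\cup e)\cap S$.

This can be tested within a factor of two. Take the other endpoints of those earlier edges that touch $e$. Add both endpoints of each edge in a maximal matching of the earlier edges not yet met. We say that $e$ *passes* if at most $2a_4L$ vertices are taken. Every $a_4L$-early edge passes, and every edge that passes is $2a_4L$-early.

We also use a dummy edge $\bot$. It has no vertices, has an empty bag, comes after all edges, counts as sampled, and always passes.

> **Algorithm 4: splitting $(R,F,C)$**
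> 1. Order $J$ by Lemma 9, with bags $D_e$. Abort if the width exceeds $a_1t$.
> 2. For each sampled edge $e$ of $J$, let $\Lambda_e$ consist of the vertices of $C$ that miss at most $r^2/t$ vertices of $D_e$. Let $Z_e$ consist of $C\setminus\Lambda_e$ and the vertices of $D_e$ that miss at most $r$ vertices of $\Lambda_e$.
> 3. Order $F[Z_e]$ by Lemma 10 with $d=k+3r-|\Lambda_e|$, and call its bags $D^e_f$. Abort if $d<0$ or if the stated number of rounds does not suffice.
> 4. For each sampled edge $f$ of $F[Z_e]$, put $P=P_{e,f}=\Lambda_e\cup D^e_f$. Keep the pair $(e,f)$ only if both edges pass for $P$, in $J$ and in $F[Z_e]$ respectively.
> 5. For each pair, delete from $F$ the sampled edges of $J$ before $e$ and the sampled edges of $F[Z_e]$ before $f$. Discard the pair if $e\cup f$ is not a clique of the result. Otherwise restrict the result to the common neighbors of $e\cup f$, obtaining $F'$.
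> 6. Obtain $C'$ from $P\cap V(F')$ by removing the vertices of a maximal matching of non-edges of $F'$. Discard the pair if $\big||C'|-k\big|>t'$. Otherwise delete from $F'$ all vertices that miss more than $t'$ vertices of $C'$. The child is $(R\cup e\cup f,F',C')$.

The sets $\Lambda_e$, $Z_e$ and $P_{e,f}$ are defined independently of $S$. The sample only decides which of them are computed. Counting the non-edges between $D_e$ and $C$ gives $|Z_e|=O(t^3/r^2)=\tilde O(r)$. So step 3 has $\tilde O(1)$ rounds, and by (4) there are $\tilde O(1)$ choices of $f$ for each $e$. Step 3 also guarantees $|P|\le k+7r$.

If (3) holds, Algorithm 4 never aborts. For step 1 this follows from Lemma 8 with $t+g_0$ in place of $t$. For step 3 it follows from Lemma 7.

### 5.2 Work/Depth Analysis

The first lemma does not assume (3).

**Lemma 11.** *No $k$-clique is represented twice on one level. For any polynomial family of $k$-cliques fixed in advance, with high probability the run either aborts or represents all of them on every level.*

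*Proof.* Suppose $(R,F,C)$ represents $R\cup K$. Let $e$ be the first sampled edge of $K\setminus C$ in the order of $J$. Let $f$ be the first sampled edge of $K\cap Z_e$ in the order of $F[Z_e]$. Either may be $\bot$. By step 5, only the child $(e,f)$ can represent $R\cup K$. We show that it does.

The sets $K\setminus(C\cup D_e)$ and $(K\cap Z_e)\setminus D^e_f$ each contain at most one sampled vertex. By (4), each has size at most $r$.

We have $|K\setminus C|\le a_1t$ and $|K|\ge k-r$, so $|C\setminus K|=O(t)$. Each vertex of $(K\cap D_e)\setminus Z_e$ misses more than $r$ vertices of $\Lambda_e\setminus K$. Each of those misses at most $r^2/t$ vertices of $D_e$. Double counting gives $|(K\cap D_e)\setminus Z_e|=O(r)$.

These three sets cover $K\setminus P$. Since $|P|\le k+7r$, we obtain $|P\triangle K|=O(r)$, with a constant depending only on $a_1$.

By (4), the set $(P\setminus K)\cap S$ has $O(L)$ vertices. It witnesses that $e$ and $f$ are $a_4L$-early in $P$, unless they are $\bot$. So the pair survives step 4. In step 5, $K'=K\setminus(e\cup f)$ becomes a clique of $F'$.

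Each non-edge in step 6 has an endpoint in $P\setminus K$, so $|C'\triangle K'|\le3|P\triangle K|=O(r)$. For large $a_2$, this is at most $t'-r$. Then the pair is not discarded and no vertex of $K'$ is deleted. ∎

Children may overlap, so the total weight can grow. The test in step 4 keeps this growth slow.

**Lemma 12.** *Under (3), the expected total weight at scale $t$ is $\tilde O\big(m(k/t)^\delta\big)$.*

*Proof.* First, at most $(\nu+1)^2$ sampled edges inside a set $D$ are $\nu$-early in $D$. At any vertex, the witness for the last such edge contains the other endpoints of all the previous ones. So these edges form a graph of maximum degree at most $\nu+1$. The witness for the last edge overall shows that this graph has a vertex cover of size at most $\nu+1$.

Fix an optimal order of $G$, with bags $D^*_h$ of size at most $k+g_0$. Call an instance at scale $t$ *close to $h$* if
$$R\subseteq D^*_h\qquad\text{and}\qquad|D^*_h\setminus C|\le(a_1+5)t.$$
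Suppose a child $(e,f)$ is close to $h$. Then $|D^*_h\setminus P_{e,f}|=O(r)$, so this set has $O(L)$ sampled vertices by (4). Since $e$ and $f$ passed, each is $\bot$ or is an edge inside $D^*_h$ that is $O(L)$-early in $D^*_h$. There are thus $O(L^2)$ choices of $e$, and $O(L^2)$ choices of $f$ for each $e$. So every instance has at most $L^5$ children close to $h$.

Now consider level $i\ge1$, at scale $t=k/\lambda^i$. For the analysis, draw a further set $S^*$ at the rate that was used to create this level. Let $\bar S$ be the union of $S^*$ and all samples so far. Each vertex lies in $\bar S$ independently with probability $O(L/t)$.

Take an instance on this level and a face $\tau$ with $|\tau|\le2$. Let $K_\tau$ consist of $R$, $\tau$, and the vertices of $C$ missed by no vertex of $\tau$. This is a clique of $G$ with at least $k-3t$ vertices in $C$. Charge the instance and its face to the first edge $h$ of $R\cup\tau\cup(K_\tau\cap S^*)$.

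By (4) for $S^*$, this edge exists and $|K_\tau\setminus D^*_h|\le t$. Consequently
$$R\subseteq D^*_h,\qquad|D^*_h\setminus C|\le5t,\qquad h\setminus\bar S\subseteq\tau\subseteq D^*_h\setminus C.$$

For an ancestor $(R_j,F_j,C_j)$ at scale $t_j$, the set $C\setminus C_j$ is a clique of $F_j-C_j$. It therefore has at most $a_1t_j$ vertices. So the instance and all its ancestors are close to $h$. It follows that at most $L^{5i}=(k/t)^\delta$ instances are charged to $h$.

In each of them, the charged faces contribute weight $O(t^{2-|h\setminus\bar S|})=O(t^{|h\cap\bar S|})$. Finally, $\mathbb E\,t^{|h\cap\bar S|}=O(L^2)$. Summing over the $m$ edges $h$ proves the lemma. ∎

**Lemma 13.** *Splitting an instance of weight $w$ takes $\tilde O(w(t+k/t^2))$ expected work and polylogarithmic depth, provided that step 1 does not abort.*

*Proof.* The graph $J$ has $O(m_Jt)$ triangles, so step 1 costs $\tilde O(wt)$. The expected number of pairs $(e,f)$ is $\tilde O(1+m_J/t^2)=\tilde O(w/t^2)$.

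For one pair, computing $\Lambda_e$, $Z_e$, the order of $F[Z_e]$, the tests and $C'$ costs $\tilde O(t^3+k)$. Here we use that every non-edge in $P\cap V(F')$ lies inside $Z_e$ or appears in the stored list of a vertex of $D_e$.

It remains to compute the faces and lists of the children. We do not write down the intermediate graphs of step 5, since their adjacencies can be tested in $\tilde O(1)$ work.

For a pair that is not discarded, $|C'\setminus C|\le a_1t$, and hence $|C\setminus C'|=O(t)$. Every face of the child has the form $\tau_1\cup\tau_2$. Here $\tau_2\subseteq C\setminus C'$, and $\tau_1$ is a face of $J$, disjoint from $e$, such that $\tau_1\cup e$ is a clique. For each such $\tau_1$ we test all $O(t^{3-|\tau_1|})$ choices of $\tau_2$.

The new list of a candidate vertex costs $\tilde O(t)$, using its old list for $C'\cap\Lambda_e$ and direct tests for $C'\cap Z_e$. This is within the cost just counted.

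For $e=\bot$, we use all stored faces $\tau_1$, at total cost $\tilde O(wt)$. For $e\ne\bot$ and $|\tau_1|=j$, we need the $(j+2)$-cliques of $J$ with at least two sampled vertices. Such a clique consists of its first edge and $j$ further vertices of that edge's bag. There are $O(m_Jt^j)$ sets of this form, and each has two sampled vertices with probability $\tilde O(t^{-2})$.

After separating every bag into sampled and unsampled vertices, we generate only the sets with at least two sampled vertices. We test them and sort them by sampled edge. The expected cost is $\tilde O(m_Jt^{j-2}\cdot t^{3-j})=\tilde O(wt)$. Every step has polylogarithmic depth. ∎

**The last level.** Here $t=\tilde O(k^\delta)$. In each instance, order $J$ as in step 1. Classify the cliques $K$ of $F$ by the first edge $\tau$ of $K\setminus C$, or by $\tau=K\setminus C$ if that set has at most one vertex. There are at most $w$ classes.

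Put $Y=D_\tau\setminus\tau$ if $\tau$ is an edge, and $Y=\emptyset$ otherwise. Let $U$ be the set of vertices of $C$ missed by no vertex of $\tau\cup Y$. We store it through $C\setminus U$, which has size $O(t^2)$. Let $H$ be the subgraph of $F$ on $Y\cup((C\setminus U)\cap\Gamma(\tau))$, with the edges of $J$ before $\tau$ removed.

The $k$-cliques of this class are partitioned by the boxes $(R\cup\tau\cup A,\ U)$. Here $A$ ranges over the cliques of $H$ with
$$k-|R\cup\tau\cup U|\ \le\ |A|\ \le\ k-|R\cup\tau|.$$
Under (3), Lemma 7 with $r=0$ gives $\kappa(H)\le k+g_0-|R\cup\tau\cup U|$. Every wanted size is thus at least $\kappa(H)-g_0$. Since $H$ has $O(t^2)$ vertices, Theorem 1 lists all these cliques $A$ in $t^{O(1)}$ work. Sizes below three are trivial. We fix $\delta$ so that this work is $\tilde O(\sqrt k)$.

*Proof of Theorem 2.* Suppose (3) holds. By Lemmas 12 and 13, splitting the level at scale $t$ takes expected work
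$$\tilde O\big(m(k/t)^\delta(t+k/t^2)\big)=\tilde O(mk),$$
because $k^\delta\le t\le k$. The last level takes $\tilde O(mk^\delta\sqrt k)=\tilde O(mk)$. By Markov's inequality, a run computes its boxes within a suitable budget $\tilde O(mk)$ with probability at least $1/2$.

We abort any run that would exceed this budget. This can be enforced in polylogarithmic depth by summing the loop sizes before each step. We also abort a run whose boxes represent at least $n^{g_0+3}$ cliques. The second rule never applies under (3), where there are at most $m\sigma^{g_0}$ $k$-cliques.

Perform $O(\log n)$ independent runs in parallel. If some run does not abort, expand the boxes of the first such run, at $O(k)$ work per clique. Otherwise run Algorithm 1.

For correctness, let $T$ be the number of $k$-cliques, and fix $\min\{T,n^{g_0+3}\}$ of them in advance. By Lemma 11, with high probability every run that reaches the end represents all the fixed cliques. If $T\ge n^{g_0+3}$, all such runs abort. Otherwise each of them represents every $k$-clique exactly once. This argument does not use (3).

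The runs cost $\tilde O(mk)=\tilde O(m\sigma)$, and the output costs $O(\Phi)$. Under (3), with high probability Algorithm 1 is not called. If (3) fails, then $k\le\sigma-c$ and Algorithm 1 costs $O(ms+\Phi)$. ∎

## 6 Conclusion and Future Work

For all but a constant number of clique sizes, the $k$-cliques of a sparse graph can be listed deterministically in polylogarithmic depth, with work $O(ms)$ plus the worst-case size of the output. For the remaining sizes, randomization achieves this up to a polylogarithmic factor.

We have not obtained deterministic work $O(ms+\Phi)$ in polylogarithmic depth when $k>\sigma-c$, and this is the main open question. The constant $c$ is also large, and we have not implemented the algorithms. It would be useful to know whether a simpler form of container merging pays off in practice.
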